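\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sym}{\mathfrak{S}}

\title[Resultants and the center of the walled Brauer algebra]
{Resultants and the center of the semisimple walled Brauer algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jung and Kim that the center of a
semisimple walled Brauer algebra $B_{r,s}(\delta)$ consists of the
supersymmetric polynomials in the Jucys--Murphy elements. The proof is an
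induction from $(r-1,s-1)$ to $(r,s)$, driven by the resultant
$\prod_{i,j}(x_i+y_j)$. It replaces the cell modules, the computation and
separation of central characters, and the dimension count of the original
proof.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\sym_n$ be the symmetric group on $n$ letters. The sums of transpositions
\[
X_k:=(1,k)+(2,k)+\cdots+(k-1,k)\qquad(1\le k\le n)
\]
form a commuting family in $\C[\sym_n]$. By a classical theorem of Jucys and
Murphy \cite{Jucys,Murphy}, the central elements of $\C[\sym_n]$ are exactly
the symmetric polynomials in this family.

The \emph{walled Brauer algebra} $B_{r,s}(\delta)$ of Koike \cite{Koike} and
Turaev \cite{Turaev} takes over the role of $\C[\sym_n]$ when tensor space is
replaced by mixed tensor space. Brundan and Stroppel \cite{BS} and Sartori and
Stroppel \cite{SS} proposed descriptions of its center by analogues of the
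$X_k$. In \cite[Theorem 3.5]{JK}, Jung and Kim proved that, if
$B_{r,s}(\delta)$ is semisimple, then its center is generated by the
\emph{supersymmetric polynomials} in suitably normalized \emph{Jucys--Murphy
elements} $L_1,\ldots,L_{r+s}$. They conjectured the same for every $\delta$.
Chavli, De~Visscher, Parker, Salmon and Wilson \cite{CDPSW} treated the case
$s=1$, and Hirota \cite{Hirota} has recently given a proof of the whole
conjecture by means of Khovanov's arc algebras. Both papers use the semisimple
theorem as an input.

The proof in \cite{JK} goes through the representation theory of
$B_{r,s}(\delta)$. Stembridge's theorem \cite{Stem} reduces matters to power
sums, whose eigenvalues are computed on every cell module. These eigenvalues
are shown to separate the weights, a determinant lemma of Li \cite{Li} produces
linearly independent central elements, and the classification of simple modules
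shows that there are enough of them.

In this paper we prove the theorem without these steps (Theorem
\ref{thm:main}). Let $e$ be the generator that crosses the wall and let $J$ be
the ideal it generates. If $z$ is central, then $ze=z'e$ for a central element
$z'$ of $B_{r-1,s-1}(\delta)$. By induction we may therefore subtract a
supersymmetric polynomial from $z$ and assume that $ze=0$. Such an element is
determined by its image in $B_{r,s}(\delta)/J=\C[\sym_r\times\sym_s]$. Now the
\emph{resultant}
\[
\Delta:=\prod_{i=1}^r\prod_{j=1}^s(x_i+y_j),
\]
evaluated at the $L_k$, annihilates $e$ and is invertible modulo $J$. Moreover,
its product with \emph{any} doubly symmetric polynomial is supersymmetric.
These products thus realize every possible image, and the induction closes. In
four small cases with $\delta=0$, a polynomial in $\sum x_i+\sum y_j$ takes the
place of $\Delta$.

Apart from the diagram basis and the generators, we quote two results, both of
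which also enter \cite{JK}. One is the semisimplicity criterion of \cite{CDDM},
which serves only to turn the hypothesis into a condition on $(r,s,\delta)$.
The other is the classical theory of the $X_k$. No $B_{r,s}(\delta)$-module
appears in our argument, and we make no claim about the non-semisimple case.

Several ingredients have earlier sources. The centrality of supersymmetric
polynomials and the relations behind it are from \cite{SS,JK}; we reprove them.
Formula \eqref{eq:contraction} is a one-step form of a computation in
\cite[Lemma 2.3]{BS} and \cite[Lemma 3.2]{JK}. Induction by cancelling a pair
of variables, with kernel the multiples of $\Delta$, is a standard device for
the ring of supersymmetric polynomials itself; see \cite{Stem,HR}. The
idempotent $\varepsilon$ in our proof is the known traceless projector, studied
in \cite{Goncharov} and, for Brauer algebras, in \cite{KMP}. Expressions for it
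in Jucys--Murphy elements appear in the appendix of \cite{Dahlqvist}. Our
contribution is to run this induction in the center of $B_{r,s}(\delta)$.

Section 1 fixes notation and states the quoted results. In Section 2 we show
that multiplication by $e$ corresponds to cancelling a pair of variables, and
that this cancellation is surjective. Section 3 contains the proof of the
theorem.

\section{Walled Brauer algebras and symmetric groups}

\subsection{Walled Brauer algebras}
Fix integers $r,s\ge0$ and $\delta\in\C$. Take two rows of vertices, each
numbered $1,\ldots,r+s$, with a wall after the $r$-th vertex. A \emph{diagram}
is a perfect matching of these vertices in which the \emph{vertical} strands
(joining the two rows) stay on one side of the wall and the \emph{horizontal}
strands (within a row) cross it. The algebra $B=B_{r,s}(\delta)$ has the
diagrams as a basis. They are multiplied by stacking, each closed loop being
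replaced by a factor $\delta$.

The diagrams without horizontal strands form the group
$G:=\sym_r\times\sym_s$. The other diagrams span a two-sided ideal $J$, and we
write
\[
\pi\colon B\longrightarrow B/J=\C[G]
\]
for the quotient map. If $rs=0$, then $B=\C[G]$.

Suppose that $r,s\ge1$. For $i\le r<j$, let $e_{i,j}$ be the diagram that joins
$i$ to $j$ in both rows and agrees with the identity elsewhere. Put
$e:=e_{r,r+1}$. The algebra $B$ is generated by $G$ and $e$. Let
\[
B'\simeq B_{r-1,s-1}(\delta)
\]
be the subalgebra spanned by the diagrams that agree with the identity at the
positions $r$ and $r+1$. It commutes with $e$.

The map $d\mapsto de$ is a bijection from the diagrams of $B'$ to the diagrams
that join $r$ to $r+1$ in both rows. Elements of $Be$ involve only diagrams
with such a strand in one row, and elements of $eB$ only diagrams with such a
strand in the other row. Hence
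\begin{equation}\label{eq:corner}
Be\cap eB=B'e,\qquad\text{and $b\mapsto be$ is injective on $B'$.}
\end{equation}
By permuting its two rows, any diagram in $J$ can be moved into $B'e$, so
$J=BeB$. In particular,
\begin{equation}\label{eq:kill}
\text{if $z$ is central and $ze=0$, then $zJ=Jz=0$.}
\end{equation}

We need only the ``only if'' part of the following criterion.

\begin{prop}[{\cite[Theorem 6.3]{CDDM}}]\label{prop:criterion}
The algebra $B_{r,s}(\delta)$ is semisimple if and only if $(r,s,\delta)$
satisfies one of these conditions:
\begin{enumerate}[\rm(a)]
\item $rs=0$;
\item $\delta\notin\Z$ or $|\delta|>r+s-2$;
\item $\delta=0$ and $\{r,s\}=\{1,m\}$ with $m\in\{2,3\}$.
\end{enumerate}
\end{prop}

\subsection{Symmetric groups}
We write $Z(A)$ for the center of an algebra $A$.

\begin{prop}[{\cite{Jucys,Murphy81,Murphy}}]\label{prop:classical}
The eigenvalues of $X_k\in\C[\sym_n]$ are integers of absolute value at most
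$k-1$, and $Z(\C[\sym_n])$ is the set of symmetric polynomials in
$X_1,\ldots,X_n$.
\end{prop}

Both statements are immediate from Young's seminormal form. Indeed, $X_k$ acts
on the basis vector of a standard tableau by the content of the box containing
$k$, and a partition is determined by its multiset of contents.

\section{Jucys--Murphy elements and cancellation of variables}

\subsection{Jucys--Murphy elements}
For distinct $i,j$, let $t_{ij}=t_{ji}$ be the transposition $(i,j)$ if $i$ and
$j$ lie on the same side of the wall, and $-e_{i,j}$ if $i\le r<j$.

\begin{definition}[{\cite[Definition 2.1]{JK}}]
The \emph{Jucys--Murphy elements} of $B$ are
\[
L_k:=\sum_{j<k}t_{jk}\quad(1\le k\le r),\qquad
L_k:=\delta+\sum_{j<k}t_{jk}\quad(r<k\le r+s).
\]
\end{definition}

When $r,s\ge1$, the Jucys--Murphy elements of $B'$ are
\[
L'_k:=L_k\quad(k<r),\qquad L'_k:=L_k-t_{rk}-t_{r+1,k}\quad(k>r+1).
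\]
We abbreviate the two families to $L$ and $L'$.

All the relations we need come from straightening a strand. Let $i\le r<j$ and
$k\ne i,j$. Stacking the diagrams shows that
\begin{align*}
e_{i,j}e_{k,j}&=e_{i,j}(i,k),& e_{k,j}e_{i,j}&=(i,k)e_{i,j}&&\text{if }k\le r,\\
e_{i,j}e_{i,k}&=e_{i,j}(j,k),& e_{i,k}e_{i,j}&=(j,k)e_{i,j}&&\text{if }k>r.
\end{align*}
In both cases this says that
\begin{equation}\label{eq:zigzag}
e_{i,j}(t_{ik}+t_{jk})=0=(t_{ik}+t_{jk})e_{i,j}.
\end{equation}

\begin{lemma}\label{lem:relations}
The following hold, where $r,s\ge1$ in {\rm(3)} and {\rm(4)}.
\begin{enumerate}[\rm(1)]
\item The $L_k$ commute with each other, and $L_k$ commutes with $t_{i,i+1}$
for $k\ne i,i+1$.
\item For $i\ne r$, the transposition $(i,i+1)$ commutes with $L_i+L_{i+1}$ and
with $L_iL_{i+1}$.
\item $(L_r+L_{r+1})e=0=e(L_r+L_{r+1})$.
\item $L_ke=L'_ke$ for $k\ne r,r+1$.
\end{enumerate}
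\end{lemma}

\begin{proof}
(1) For distinct $i,j,k$, the element $t_{ij}$ commutes with $t_{ik}+t_{jk}$.
This follows from \eqref{eq:zigzag} if the wall separates $i$ and $j$.
Otherwise conjugation by $(i,j)$ interchanges the two summands. Also, $t_{ij}$
commutes with $t_{kl}$ if the four indices are distinct. Hence $L_k$ commutes
with $t_{ij}$ whenever $i,j<k$ or $i,j>k$, which gives both claims.

(2) Put $\sigma=(i,i+1)$. By definition $\sigma L_i\sigma=L_{i+1}-\sigma$, so
$\sigma L_i=L_{i+1}\sigma-1$ and $\sigma L_{i+1}=L_i\sigma+1$. Adding these
gives the first claim. For the second,
\[
\sigma L_iL_{i+1}=L_{i+1}\sigma L_{i+1}-L_{i+1}=L_{i+1}L_i\sigma .
\]

(3) We have $L_r+L_{r+1}=(\delta-e)+\sum_{k<r}(t_{rk}+t_{r+1,k})$. Apply
$e^2=\delta e$ and \eqref{eq:zigzag}.

(4) This is again \eqref{eq:zigzag}.
\end{proof}

\subsection{Supersymmetric polynomials}

\begin{definition}
A polynomial $f\in\C[x_1,\ldots,x_r,y_1,\ldots,y_s]$ is \emph{doubly symmetric}
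if it is invariant under $G$. It is \emph{supersymmetric} if, in addition,
either $rs=0$ or
\[
f':=f|_{x_r=t,\ y_1=-t}
\]
does not depend on $t$. The supersymmetric polynomials form an algebra
$S_{r,s}$.
\end{definition}

We write $f(L)$ for the value of $f$ at $x_i=L_i$, $y_j=L_{r+j}$. We use the
variables $x_1,\ldots,x_{r-1},y_2,\ldots,y_s$ for $S_{r-1,s-1}$, and evaluate
polynomials in them at $L'$ in the same way.

\begin{prop}\label{prop:central}
If $f\in S_{r,s}$, then $f(L)\in Z(B)$. If moreover $r,s\ge1$, then
\begin{equation}\label{eq:contraction}
f(L)\,e=f'(L')\,e .
\end{equation}
\end{prop}

\begin{proof}
For $i\ne r$, the element $f(L)$ is a polynomial in $L_i+L_{i+1}$,
$L_iL_{i+1}$ and the remaining $L_k$. By Lemma \ref{lem:relations}\,(1),\,(2)
it commutes with $(i,i+1)$. Hence it commutes with $G$.

Let $r,s\ge1$. Since $x_r+y_1$ divides $f-f'$, Lemma \ref{lem:relations}\,(3)
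gives $f(L)e=f'(L)e$ and $ef(L)=ef'(L)$. Here $f'(L)$ involves only the $L_k$
with $k\ne r,r+1$, and these commute with $e$. So $f(L)$ commutes with $e$ and
is central. Finally, the $L'_k$ also commute with $e$, so applying Lemma
\ref{lem:relations}\,(4) to one factor at a time gives $f'(L)e=f'(L')e$.
\end{proof}

The next lemma is known. It follows at once from Stembridge's theorem
\cite{Stem} that $S_{r-1,s-1}$ is generated by power sums. We do not need that
theorem, since Newton interpolation suffices.

\begin{lemma}\label{lem:lift}
Let $r,s\ge1$. Every $g\in S_{r-1,s-1}$ equals $f'$ for some $f\in S_{r,s}$.
\end{lemma}

\begin{proof}
Let $H_{ij}\subset\C^{r+s}$ be the hyperplane $x_i+y_j=0$, and let $g_{ij}$ be
$g$ evaluated at the variables other than $x_i$ and $y_j$. Then $g_{ij}=g_{kl}$
on $H_{ij}\cap H_{kl}$. Indeed, if $i=k$ or $j=l$, this is the double symmetry
of $g$. Otherwise, by supersymmetry, both sides equal $g$ evaluated at two
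zeros and the variables other than $x_i,x_k,y_j,y_l$.

Enumerate the forms $x_i+y_j$ as $\ell_1,\ldots,\ell_{rs}$, and renumber the
$H_{ij}$ and $g_{ij}$ accordingly. No two or three of these forms are linearly
dependent, since a dependence would give a cycle of length at most three in a
simple bipartite graph. Suppose that a polynomial $F$ equals $g_a$ on $H_a$ for
all $a<b$. Then $g_b-F$ vanishes on $H_a\cap H_b$ for $a<b$. The restrictions
of $\ell_1,\ldots,\ell_{b-1}$ to $H_b$ are nonzero and pairwise
non-proportional, so $g_b-F=\ell_1\cdots\ell_{b-1}q$ on $H_b$ for some
polynomial $q$. Thus $F+\ell_1\cdots\ell_{b-1}q$ equals $g_a$ on $H_a$ for all
$a\le b$.

By induction on $b$, some polynomial equals $g_{ij}$ on $H_{ij}$ for all $i,j$.
The group $G$ permutes these conditions, so the $G$-average $f$ of that
polynomial satisfies them too. The condition on $H_{r1}$ says that $f'=g$.
\end{proof}

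\section{Center of the semisimple walled Brauer algebra}

Let $X_1,\ldots,X_r$ and $Y_1,\ldots,Y_s$ be the classical Jucys--Murphy
elements of the two factors of $G$. Then $\pi(L_i)=X_i$ and
$\pi(L_{r+j})=Y_j+\delta$. We have
$Z(\C[G])=Z(\C[\sym_r])\otimes Z(\C[\sym_s])$, and the shift
$y_j\mapsto y_j+\delta$ permutes the doubly symmetric polynomials. Proposition
\ref{prop:classical} therefore gives
\begin{equation}\label{eq:top}
Z(\C[G])=\{\pi(h(L))\mid h\text{ is doubly symmetric}\}.
\end{equation}
The point of the proof is that $h$ can be chosen to be supersymmetric and to
annihilate $e$.

\begin{lemma}\label{lem:key}
Let $r,s\ge1$, and assume condition {\rm(b)} or {\rm(c)} of Proposition
\ref{prop:criterion}. For every $c\in Z(\C[G])$ there is $f\in S_{r,s}$ with
\[
f(L)\,e=0\qquad\text{and}\qquad\pi(f(L))=c .
\]
\end{lemma}

\begin{proof}
{\bf Case (b).} Let $\Delta=\prod_{i,j}(x_i+y_j)$. The element
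\[
D:=\pi(\Delta(L))=\prod_{i=1}^r\prod_{j=1}^s(X_i+Y_j+\delta)\in Z(\C[G])
\]
is invertible, because the eigenvalues of $X_i+Y_j$ are integers of absolute
value at most $r+s-2$. By \eqref{eq:top}, there is a doubly symmetric $h$ with
$\pi(h(L))=D^{-1}c$. Then $f:=\Delta h$ satisfies $\pi(f(L))=c$. It is doubly
symmetric and divisible by $x_r+y_1$, hence supersymmetric with $f'=0$. So
$f(L)e=0$ by \eqref{eq:contraction}.

{\bf Case (c).} Here $G=\sym_m$ and $B'=\C[\sym_{m-1}]$. Let $T_n$ be the sum
of all transpositions in $\sym_n$, and let $p=\sum_ix_i+\sum_jy_j\in S_{r,s}$.
Since $\delta=0$, we have $\pi(p(L))=T_m$ and $p'(L')=T_{m-1}$. On the simple
modules of the respective symmetric groups, $T_n$ acts by the scalars
\[
T_1:\ 0,\qquad T_2:\ 1,\,-1,\qquad T_3:\ 3,\,0,\,-3 .
\]
The scalars listed for $T_{m-1}$ and $T_m$ are all distinct. Lagrange
interpolation thus gives a polynomial $\varphi$ in one variable with
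$\varphi(T_{m-1})=0$ and $\varphi(T_m)=c$. By \eqref{eq:contraction},
$f:=\varphi(p)$ has the required properties.
\end{proof}

We can now prove the theorem of Jung and Kim.

\begin{theorem}[{\cite[Theorem 3.5]{JK}}]\label{thm:main}
Suppose that $B_{r,s}(\delta)$ is semisimple. Then
\[
Z(B_{r,s}(\delta))=\{f(L_1,\ldots,L_{r+s})\mid f\in S_{r,s}\}.
\]
\end{theorem}

\begin{proof}
One inclusion is Proposition \ref{prop:central}. We prove the other for all
triples $(r,s,\delta)$ listed in Proposition \ref{prop:criterion}, by induction
on $\min(r,s)$. If $rs=0$, it is \eqref{eq:top}. Let $r,s\ge1$. Then
$(r-1,s-1,\delta)$ is again in the list, since (b) is inherited and (c) leads
to (a).

Let $z\in Z(B)$. As $ze=ez$, \eqref{eq:corner} gives $ze=z'e$ with $z'\in B'$.
For $b\in B'$ we have
\[
bz'e=bze=zeb=z'eb=z'be,
\]
so $z'\in Z(B')$ by \eqref{eq:corner}. By induction and Lemma \ref{lem:lift},
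$z'=f_1'(L')$ for some $f_1\in S_{r,s}$. Then $(z-f_1(L))e=0$ by
\eqref{eq:contraction}. Applying Lemma \ref{lem:key} to $c=\pi(z-f_1(L))$, we
obtain $f_2\in S_{r,s}$ such that the central element
\[
v:=z-f_1(L)-f_2(L)
\]
satisfies $ve=0$ and $v\in J$.

Lemma \ref{lem:key} with $c=1$ gives a central element $\varepsilon$ with
$\varepsilon e=0$ and $1-\varepsilon\in J$. By \eqref{eq:kill},
\[
v=v\varepsilon+v(1-\varepsilon)\in J\varepsilon+vJ=0 .
\]
Hence $z=(f_1+f_2)(L)$.
\end{proof}

\begin{remark}
The proof shows that $z\mapsto(z',\pi(z))$ is an isomorphism from $Z(B)$ onto
$Z(B')\times Z(\C[G])$. Iterating, we get
\[
Z(B_{r,s}(\delta))\simeq\prod_{t=0}^{\min(r,s)}Z(\C[\sym_{r-t}\times\sym_{s-t}]).
\]
So the dimension of the center, which is an input in \cite{JK}, is here a
consequence.
\end{remark}

\begin{example}
Let $(r,s)=(2,1)$, and put $\sigma=(1,2)$ and $E=e_{1,3}+e_{2,3}$. Then
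$L=(0,\sigma,\delta-E)$ and $E^2=E(\delta+\sigma)$, so
\[
\Delta(L)=\delta(\delta+\sigma-E),\qquad D=\delta(\delta+\sigma).
\]
For $\delta\ne0,\pm1$ we find
$\varepsilon=\Delta(L)D^{-1}=1-E(\delta+\sigma)^{-1}$. For $\delta=0$ the
algebra is still semisimple but $\Delta(L)=0$, which is why Lemma
\ref{lem:key} has a second case.
\end{example}

\end{document}
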